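\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[$\Sy_4$ as monodromy group of a K3 bundle]{The symmetric group $\Sy_4$ as monodromy group of a K3 bundle which comes from no group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S17, 14J28; Secondary 55R35, 55P60}
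\keywords{K3 surfaces, Nielsen realization, homotopy coherent actions, lattices.}

\begin{abstract}
We prove that the Nielsen realization problem for the K3 manifold is not equivalent to its homotopy coherent version. We construct a group of isometries of the K3 lattice, isomorphic to $\Sy_4$, which is the monodromy group of a bundle of Ricci-flat K3 surfaces over $B\Sy_4$, but is not induced by any action of $\Sy_4$, even by homeomorphisms. Each of its proper subgroups is induced by isometries of a Ricci-flat metric.
\end{abstract}

\maketitle

\section{Introduction}

The Nielsen realization problem asks whether a finite group of mapping classes of a manifold lifts to a group of diffeomorphisms. For closed oriented surfaces a lift always exists \cite{Ke}. For the smooth four-manifold $X$ underlying a K3 surface it need not exist, as was shown in \cite{BaKo} and \cite{FL}. In \cite{FL} Farb and Looijenga determine the finite groups of isometries of $H^2(X,\Z)$ which are induced by isometries of a Ricci-flat metric, and they settle the smooth problem for involutions.

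An action of $G$ on a manifold gives a bundle over the classifying space $BG$. An arbitrary smooth bundle over $BG$ is called a homotopy coherent action, and it is called non-kinetic if it does not come from an action (cf.\ \cite{Re}, \cite{KPT1}). Asking only for a bundle with prescribed monodromy gives the homotopy coherent Nielsen problem, and this is the problem which gauge theory for families obstructs. For instance, Lin and Sha prove that the Dehn twist in a $(-2)$-sphere of $X$, which is not realized by an involution \cite{FL}, is not realized by a bundle either \cite{LS}. Non-kinetic actions of finite groups have been found on spheres \cite{KRW}, on a stabilized K3 surface \cite{KPT2} and on $X\#X$ \cite{LS}. The last example realizes a mapping class of order two which is trivial on homology and is not represented by a smooth involution. These results leave open whether the two Nielsen problems agree on $X$ itself, and whether $X$ has a non-kinetic action of a finite group.

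Here we answer both questions. We find an action of $\Sy_4$ on $H^2(X,\Z)$ which is realized by a bundle with Ricci-flat fibres and is not realized by homeomorphisms. No local linearity is assumed. The restriction to every proper subgroup is realized by isometries. We do not classify the smoothly realizable groups, but the example shows that they cannot be characterized by invariants of bundles, or by conditions on proper subgroups.

In {\it Section} \ref{sec:general} we recall the Torelli theorem for Ricci-flat metrics and state our main results (Theorem \ref{thm:main} and Corollary \ref{cor:main}). We also give a sufficient condition for an action of $\Sy_4$ on a simply connected space to have a homotopy fixed point (Proposition \ref{prop:hfp}).

In {\it Section} \ref{sec:construction} we construct the action on the lattice. We start from an action of $\Sy_4$ on a flat orbifold which fixes a point of type $A_3$, and we let the group act on the corresponding root lattice as its Weyl group. The bundle is then obtained from the configuration space of four points in $\R^3$.

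In {\it Section} \ref{sec:example} we compute fixed loci for an explicit smooth action of a dihedral subgroup of order 8. In {\it Section} \ref{sec:homeo} we use them to show that in an action of the whole group an element of order 3 would fix a circle, and that the lattice forbids this.

\section{Finite groups of mapping classes of K3 surfaces.}\label{sec:general}

Let $\Lambda=H^2(X,\Z)$. It is an even unimodular lattice of signature $(3,19)$, and we identify it with $H_2(X,\Z)$. A root is a vector of square $-2$. We write $O^+(\Lambda)$ for the group of isometries preserving the orientation of the positive definite 3-planes in $\Lambda_\R$. All groups act on the left.

\begin{definition}
Let $G$ be a finite group and $\rho:G\to O^+(\Lambda)$ a homomorphism. We say that $\rho$ is \emph{realized by isometries} if it is induced by an action of $G$ on $X$ preserving a Ricci-flat metric. We say that $\rho$ is \emph{realized by a Ricci-flat bundle} if it is the monodromy on $H^2$ of a bundle over $BG$ with fibre $X$ and structure group ${\rm Diff}(X)$, carrying a continuous family of Ricci-flat metrics on the fibres.
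\end{definition}

\begin{definition}
Let $\T$ be the manifold of positive definite 3-planes in $\Lambda_\R$ which are not orthogonal to any root.
\end{definition}

\begin{theorem}\label{thm:torelli}{\rm (Torelli theorem; see \cite[Section 4]{Gi}, \cite{BaKo}, \cite{Ba}, \cite[Section 2.1]{FL})}
There is a smooth bundle $\mathcal X\to\T$ with fibre $X$, with Ricci-flat metrics on the fibres and with an identification of the second cohomology of the fibres with $\Lambda$. The group $O^+(\Lambda)$ acts on $\mathcal X$ by fibrewise isometries, compatibly with its actions on $\T$ and on $\Lambda$.
\end{theorem}

\begin{remark}\label{rem:torelli}
If $\rho(G)$ fixes a point of $\T$, then $G$ acts on the fibre over that point, so $\rho$ is realized by isometries. A \emph{homotopy fixed point} of a $G$-space $Y$ is an equivariant map $EG\to Y$, or equivalently a section of $Y_{hG}=EG\times_GY\to BG$. If $f$ is a homotopy fixed point of $\T$, then $(f^*\mathcal X)/G\to BG$ is a Ricci-flat bundle realizing $\rho$.
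\end{remark}

\begin{theorem}\label{thm:main}
There is an injective homomorphism $\rho:\Sy_4\to O^+(\Lambda)$ with the following properties.
\begin{enumerate}
\item Its restriction to each proper subgroup is realized by isometries.
\item It is realized by a Ricci-flat bundle.
\item Let $M$ be a closed connected oriented topological four-manifold with $H_1(M,\Z)=0$, and fix an isometry $H^2(M,\Z)\simeq\Lambda$. No action of $\Sy_4$ on $M$ by homeomorphisms induces $\rho$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are proved in Section \ref{sec:construction}, and part (3) in Section \ref{sec:homeo}.

\begin{corollary}\label{cor:main}
The group $\pi_0{\rm Diff}(X)$ has a subgroup isomorphic to $\Sy_4$ which is realized by a homotopy coherent action and does not lift to ${\rm Diff}(X)$. This homotopy coherent action is non-kinetic. It is not even fibre homotopy equivalent to the bundle of an action of $\Sy_4$ on a closed topological four-manifold.
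\end{corollary}
\begin{proof}
The monodromy $\Sy_4\to\pi_0{\rm Diff}(X)$ of the bundle in (2) lifts $\rho$, so it is injective. A lift of its image to ${\rm Diff}(X)$ would induce $\rho$, and so would an action with a fibre homotopy equivalent bundle. Both are excluded by (3).
\end{proof}

From now on $G\simeq\Sy_4$. We denote by $K$ its normal subgroup of order 4, by $D$ a dihedral subgroup of order 8, and by $S=\gen{s,t}$ a subgroup isomorphic to $\Sy_3$, where $s$ has order 2 and $t$ has order 3. The next proof works one prime at a time, following the method of Sullivan \cite{Su}.

\begin{proposition}\label{prop:hfp}
Let $Y$ be a simply connected $G$-space with finitely generated homotopy groups. Assume that $Y^S$ and $Y^D$ are nonempty and that $Y^K$ is path connected. Then $Y$ has a homotopy fixed point.
\end{proposition}
\begin{proof}
We replace spaces by their singular complexes and write $W\to W_p$ for the functorial $p$-completion of \cite{BoKa}. The space $Y_p$ is simply connected and $\pi_n(Y_p)=\pi_n(Y)\otimes\Z_p$ \cite[Chapter VI, \S5]{BoKa}. If $Z$ is a finite connected graph, then $Z_p$ is aspherical and its fundamental group is the pro-$p$ completion of $\pi_1(Z)$ \cite[Chapter IV, \S5]{BoKa}. We first find a homotopy fixed point of each $Y_p$.

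Let $p$ be odd. Put $H=S$ if $p=3$, and $H=1$ if $p\geq5$. For every $\Z_{(p)}[G]$-module $A$ the restriction $H^n(G,A)\to H^n(H,A)$ is an isomorphism for $n\geq1$. For $p\geq 5$ both groups vanish. For $p=3$, restriction followed by transfer is multiplication by 4. Transfer followed by restriction is the identity by the double coset formula, since distinct conjugates of $S$ meet in a group of order 2. Hence $H^n(BG,BH;A)=0$ for $n\geq2$. A point of $Y^H$ gives a section of $(Y_p)_{hG}\to BG$ over $BH$. It extends over $BG$, because the obstructions lie in the groups $H^{n+1}(BG,BH;\pi_n(Y_p))$ with $n\geq2$.

Let $p=2$ and $Q=G/K\simeq\Sy_3$. Choose $y\in Y^D$ and a path in $Y^K$ from $y$ to $ty$. The translates of this path define a $Q$-map $Z\to Y^K$, where $Z$ is a connected graph with vertex set $G/D$ and with one free orbit of edges. It suffices to find a homotopy fixed point for the action of $Q$ on the 2-completion $Z_2$, since we can then compose $EG\to EQ\to Z_2\to Y_2$. The space $(Z_2)_{hQ}$ is aspherical, and its fundamental group is an extension
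$$1\to\Phi\to\Pi\to Q\to1$$
with $\Phi$ a pro-2 group. So we have to split this extension.

A vertex of $Z$ is fixed by a transposition of $Q$, hence $\Pi$ contains an involution $a$ lying over that transposition. Let $a'$ be a conjugate of $a$ lying over another transposition, and put $x=aa'$. Then $axa=x^{-1}$ and $x^3\in\Phi$. Cubing is a bijection of a pro-2 group, so there is a unique $f\in\Phi$ with $f^3=x^3$. By uniqueness $xfx^{-1}=f$ and $afa=f^{-1}$. Therefore $xf^{-1}$ has order 3 and is inverted by $a$, and $\gen{a,xf^{-1}}$ maps isomorphically onto $Q$.

We now have a homotopy fixed point of $\widehat Y=\prod_pY_p$. The homotopy fibre of $Y\to\widehat Y$ is connected and simple, and its $n$-th homotopy group is $\pi_{n+1}(Y)\otimes(\widehat\Z/\Z)$. This is a rational vector space, so $G$ has no cohomology in positive degree with these coefficients. Thus there is no obstruction to lifting $BG\to\widehat Y_{hG}$ to $Y_{hG}$.
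\end{proof}

\begin{remark}
Theorem \ref{thm:main} has no analogue for a group of prime power order. A Ricci-flat bundle gives, through its periods, a homotopy fixed point of the finite dimensional manifold $\T$. For a $p$-group this forces a fixed point, by the generalized Sullivan conjecture \cite{Ca}.
\end{remark}

\section{Construction of $\rho:\Sy_4\to O^+(\Lambda)$}\label{sec:construction}

In this section we define $\rho$ and prove parts (1) and (2) of Theorem \ref{thm:main}.

We write a quaternion as $x=z+jw$ with $z,w\in\C$. With $e=(1+i)/2$, the Hurwitz order is
$$\OO=\Z[i]^2\cup\big(\Z[i]^2+(e,e)\big).$$
Left multiplication by $i$ is the automorphism $\mu(z,w)=(iz,-iw)$ of the complex torus $\HH/\OO$. Let $X_0$ be the quotient of the torus by $\gen\mu$. Since $\mu$ preserves $dz\wedge dw$ and no nonzero holomorphic 1-form, the minimal resolution of $X_0$ is a K3 surface.

Put $\zeta=(1+i)/\sqrt2$. Then $\zeta\OO=\OO\zeta$, and $\OO^\times\cup\zeta\OO^\times$ is the binary octahedral group. Let $G\simeq\Sy_4$ be its quotient by $\pm1$. To a quaternion $r$ in the binary octahedral group we associate the map
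\begin{equation}\label{eq:action}
x\mapsto xr^{-1}\quad(r\in\OO^\times),\qquad x\mapsto\zeta xr^{-1}\quad(r\in\zeta\OO^\times).
\end{equation}
These maps preserve $\OO$ and commute with $\mu$. Since $\zeta^2=i$, they define an action of $G$ on $X_0$. The group $G$ also acts by conjugation on the space $V$ of imaginary quaternions, as the rotation group of a cube. Let $g$ and $\kappa$ be the classes of $\zeta^{-1}$ and $j^{-1}$, and let $\tau=g^2$. They are represented by
\begin{equation}\label{eq:gens}
g(z,w)=(iz,w),\qquad\tau(z,w)=(-z,w),\qquad\kappa(z,w)=(-\bar w,\bar z).
\end{equation}
We have $K=\gen{\tau,\kappa}$, and we take $D=\gen{g,\kappa}$, the centralizer of $\tau$.

The singular points of $X_0$ come from the sixteen 2-torsion points. The fixed points of $\mu$ give four points of type $A_3$:
$$p_0=0,\qquad p_1=(e,0)\equiv(0,e),\qquad p_2=(\tfrac12,\tfrac12),\qquad p_3=(\tfrac12,\tfrac i2)\equiv(\tfrac i2,\tfrac12).$$
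The point $p_0$ is fixed by $G$. The other three form an orbit, and $p_1$ has stabilizer $D$. The remaining twelve 2-torsion points are the halves of the units of $\OO$. They give one orbit of six points of type $A_1$, and the point $q=(0,\frac12)$ has stabilizer $\gen g$.

Near $p_0$ and $p_1$ we use linear coordinates centred at the point, in which $D$ acts by \eqref{eq:gens}. The invariants $a=z^4$, $b=w^4$, $c=zw$ satisfy $ab=c^4$, and
\begin{equation}\label{eq:milnor}
g(a,b,c)=(a,b,ic),\qquad\kappa(a,b,c)=(\bar b,\bar a,-\bar c).
\end{equation}
For small $\varepsilon>0$ let $N_\pm$ be the intersection of the unit ball of $\C^3$ with the surface
$$ab=c^4\pm\varepsilon.$$
These Milnor fibres are invariant under \eqref{eq:milnor}. Letting $\varepsilon$ tend to zero identifies their boundaries $D$-equivariantly with the link of the singularity. Let $c_1,\ldots,c_4$ be the roots of $c^4\pm\varepsilon$. Then
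$$H_2(N_\pm,\Z)=\Big\{\sum n_ke_k:\ n_k\in\Z,\ \sum n_k=0\Big\}\simeq A_3(-1),$$
where $e_k-e_l$ is the sphere swept out by the circles $|a|=|b|$ over an arc from $c_l$ to $c_k$. Both $g$ and $\kappa$ preserve the orientation of these circles given by $\arg a$. So $D$ permutes the $e_k$ as it permutes the $c_k$.

We remove from $X_0$ small invariant cone neighbourhoods of the ten singular points, and we fill in the holes as follows.
\begin{itemize}
\item At $q$ we use the minimal resolution, with its holomorphic action of $\gen g$. We transport it by $G$ to the other five points of type $A_1$.
\item At $p_1$ we use $N_-$, and we transport it by $G$ to $p_2$ and $p_3$.
\item At $p_0$ we use $N_+$.
\end{itemize}
The Milnor fibre of a rational double point is diffeomorphic, relative to the boundary, to its minimal resolution \cite{Bri}. The maps \eqref{eq:action} belong to the connected group of maps $x\mapsto lxr^{-1}$ with $l\in\C$ and $|l|=|r|=1$, which centralizes $\mu$. So, after translating the singular points to the origin, they act on the links by diffeomorphisms isotopic to the identity. It follows that the resulting manifold is diffeomorphic to the minimal resolution of $X_0$, by a map which is the identity outside the ten fillings. We take this manifold as $X$. The group $D$ acts smoothly on $X$, and $G$ acts smoothly on $X'=X\setminus{\rm int}\,N_+$.

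Let $R=H_2(N_+,\Z)$, let $R'$ be the sum of the second homology groups of the other nine fillings, and let $E=R\oplus R'\subset\Lambda$. Each $\gamma\in G$ is isotopic to the identity on $\partial X'$. So it extends from $X'$ to a diffeomorphism of $X$ acting trivially on $R$. Let $\rho_0(\gamma)$ be the induced isometry of $\Lambda$. Since $\Lambda_\Q=R_\Q\oplus H_2(X',\Q)$, the map $\rho_0$ is a homomorphism.

The Weyl group $W(R)$ is the group of permutations of $e_1,\ldots,e_4$. It is generated by reflections in roots, so it acts on $\Lambda$, and it is trivial on $R^\perp$. By \eqref{eq:milnor}, $K$ acts simply transitively on the roots of $c^4+\varepsilon$. Hence the stabilizer of one of them in $D$ is generated by a transposition of $G$, and the action of $D$ on these four roots extends to an isomorphism $\theta:G\to W(R)$.

\begin{definition}
We put $\rho(\gamma)=\rho_0(\gamma)\theta(\gamma)$ for $\gamma\in G$.
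\end{definition}

The two factors commute, so $\rho$ is a homomorphism, and it is injective because $\theta$ is. Its restriction to $D$ is induced by the smooth action on $X$. From now on $G$ acts on $\Lambda$ through $\rho$.

The space $E_\R^\perp=H^2(X_0,\R)$ consists of the constant 2-forms invariant under $\mu$, and it has dimension 4. It is spanned by the forms $\omega_v(x,y)=\gen{xv,y}$ with $v\in V$, and by the form $\lambda(x,y)=\gen{ix,y}$. By \eqref{eq:action} the form $\lambda$ is invariant under $G$ and the map $v\mapsto\omega_v$ is equivariant. So
\begin{equation}\label{eq:perp}
E^\perp_\R=V\oplus\R\lambda
\end{equation}
as representations of $G$. Here $\omega_i$ is the flat K\"ahler form, and $\omega_j,\omega_k$ span the same plane as the real and imaginary parts of $dz\wedge dw$. Thus $V$ is a positive definite 3-plane on which $G$ acts by rotations, and $\rho(G)\subset O^+(\Lambda)$.

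Let
$$Y=\Big\{(y_1,\ldots,y_4)\in V^4:\ y_k\neq y_l\ \text{for }k\neq l,\ \ \sum y_k=0,\ \ \sum|y_k|^2=1\Big\}.$$
The group $G$ acts on $Y$ by rotating $V$ and at the same time permuting the indices through $\theta$.

\begin{proposition}\label{prop:period}
There is a $G$-equivariant map $Y\to\T$.
\end{proposition}
\begin{proof}
Let $\alpha$ be a root orthogonal to $V$. On the minimal resolution of $X_0$ it is a class of type $(1,1)$, so $\alpha$ or $-\alpha$ is effective by the Riemann--Roch theorem. The class $\omega_i$ is positive on every irreducible curve which is not exceptional. Hence $\alpha\in E$, and so $\alpha$ is a root of one of the ten summands of $E$. The sets of positive 3-planes orthogonal to the various roots form a locally finite family of closed sets. Therefore the graph of a sufficiently small linear map $V\to E_\R$ belongs to $\T$, provided that no root of $E$ is orthogonal to the image of the map.

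We construct a $G$-equivariant linear map $\xi:V\to R'_\R$ whose image is orthogonal to no root of $R'$. It suffices to give its components at $q$ and $p_1$, equivariant under the stabilizers, and to transport them by $G$. At $q$ we take $v\mapsto\gen{v,i}\alpha_q$, where $\alpha_q$ is the class of the exceptional curve. This is equivariant because $g$ fixes both $i$ and $\alpha_q$. The group $D$ acts on the plane $\R j+\R k$ and on the $c$-plane through its unique faithful real representation of dimension 2. So there is a $D$-equivariant surjection $\pi:V\to\C$. At $p_1$ we take $v\mapsto\sum_k\gen{\pi(v),c_k}e_k$, where the $c_k$ are the roots of $c^4-\varepsilon$. These roots are distinct and have sum zero, so this map has the required property.

For $y\in Y$ define $\eta_y:V\to R_\R$ by $\eta_y(v)=\sum_k\gen{v,y_k}e_k$. No root of $R$ is orthogonal to its image, because the $y_k$ are distinct. The maps $\eta_y$ are uniformly bounded and depend equivariantly on $y$. For a fixed small $\delta>0$ we send $y$ to the graph of $\delta(\xi+\eta_y)$.
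\end{proof}

\begin{corollary}
Parts {\rm(1)} and {\rm(2)} of Theorem \ref{thm:main} hold.
\end{corollary}
\begin{proof}
All automorphisms of $\Sy_4$ are inner, so we may identify the four indices equivariantly with the diagonals of the cube. Up to translation and scaling, a point of $Y$ fixed by a subgroup $H$ is an $H$-equivariant injection of the set of diagonals into $V$. The maximal subgroups of $G$ are the alternating group and the conjugates of $S$ and $D$, and each of them has a fixed point.
\begin{itemize}
\item For the alternating group we take the vertices of a tetrahedron inscribed in the cube.
\item The group $D$ is transitive on the diagonals, and a stabilizer is generated by a transposition. We take the $D$-orbit of a nonzero point on the axis of this transposition, which is a square.
\item The group $S$ fixes one diagonal, which we send to $0$. For the other three we take the $S$-orbit of a nonzero point on the axis of $s$, which is a triangle.
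\end{itemize}
This proves (1), by Proposition \ref{prop:period} and Remark \ref{rem:torelli}.

The group $K$ acts simply transitively on the diagonals. A point of $Y^K$ is therefore determined by $y_1$, which is any vector of length $1/2$ outside the three coordinate axes. So $Y^K$ is a sphere with six punctures, and it is connected. The space $Y$ is a deformation retract of the configuration space of four ordered points in $\R^3$, which is simply connected and has finitely generated homology, hence finitely generated homotopy groups. By Proposition \ref{prop:hfp}, $Y$ has a homotopy fixed point. So does $\T$, and (2) follows from Remark \ref{rem:torelli}.
\end{proof}

\section{Example: a smooth action of the dihedral subgroup.}\label{sec:example}

We now examine the action of $D$ on $X$ constructed above. Its fixed loci will give us the information we need on $\Lambda$ as a $D$-module.

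\begin{proposition}\label{prop:model}
The fixed locus $X^\tau$ is the disjoint union of a torus $\Sigma$ and two spheres. The element $g$ fixes $\Sigma$ pointwise. The element $\kappa$ exchanges the two spheres, and its fixed locus on $\Sigma$ is one circle.
\end{proposition}
\begin{proof}
The four lifts of $\tau$ to $\HH/\OO$ send $(z,w)$ to $(-z,w)$, $(z,-w)$ and $\pm(iz,iw)$. The last two fix only $p_0,\ldots,p_3$. The first fixes the two disjoint elliptic curves $z=0$ and $z=\frac12$, and the second fixes the curves $w=0$ and $w=\frac12$. A curve of the first pair meets a curve of the second only in 2-torsion points. On each of the four curves $\mu$ acts with order 4 and with two fixed points. So their images $Z_0,Z_1,W_0,W_1$ in $X_0$ are spheres. With $q'=\kappa q=(\frac12,0)$, the singular points on them are
$$Z_0\ni p_0,p_1,q;\qquad W_0\ni p_0,p_1,q';\qquad Z_1\ni p_2,p_3,q';\qquad W_1\ni p_2,p_3,q.$$
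Two branches pass through each of these six points. We determine what replaces them in $X$.

At $q$ the involution $\tau$ acts nontrivially on the exceptional curve. Its fixed locus in the filling consists of the two disjoint strict transforms of the branches. The same holds at $q'$, because $\kappa$ commutes with $\tau$.

At $p_2$ and $p_3$ the action of $\tau$ on the filling is conjugate to that of $\kappa$ or $\tau\kappa$ on $N_-$. By \eqref{eq:milnor} the fixed locus is given by $b=\bar a$ and $|a|^2=c^4-\varepsilon$, with $c$ imaginary in the first case and real in the second. It consists of two disjoint discs. Hence $Z_1$ and $W_1$ give two spheres which are components of $X^\tau$.

At $p_0$ and $p_1$ the fixed locus of $\tau$ is the annulus $c=0$, $ab=\pm\varepsilon$. These two annuli join $Z_0$ and $W_0$, compatibly with the complex orientations, into a torus $\Sigma$.

By \eqref{eq:gens} and \eqref{eq:milnor}, $g$ fixes the two annuli and the part of $\Sigma$ coming from $Z_0$. The involution $\kappa$ normalizes $\gen g$, and it exchanges $Z_0$ with $W_0$ and $Z_1$ with $W_1$. So $g$ fixes all of $\Sigma$, and the fixed points of $\kappa$ on $\Sigma$ lie in the annuli. There they are given by $b=\bar a$ and $|a|^2=\pm\varepsilon$. This is a circle in $N_+$ and is empty in $N_-$.
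\end{proof}

\section{Actions by homeomorphisms.}\label{sec:homeo}

We use two classical facts. First, the fixed set of an orientation preserving homeomorphism of prime order $p$ of a closed connected oriented four-manifold is a finite disjoint union of points and closed surfaces, which are orientable if $p$ is odd. Indeed its components are cohomology manifolds of even codimension (\cite[Chapter V]{Bo}, \cite{Br1}), and cohomology manifolds of dimension at most 2 are manifolds. Second, every involution of the torus $\R^2/\Z^2$ is conjugate to one of the maps sending $(x,y)$ to
\begin{equation}\label{eq:torus}
(x+\tfrac12,y),\qquad(-x,-y),\qquad(x,-y),\qquad(x+\tfrac12,-y),\qquad(y,x)
\end{equation}
(see \cite{Du}). The last is the only one which acts nontrivially on $H^1$ with coefficients in $\F_2$. It is also the only one whose fixed set is a single circle.

We write $H^*_C$ for integral Borel cohomology. Let $C$ be cyclic of order $n$, acting trivially on a finite union $F$ of points and closed surfaces. The K\"unneth formula gives isomorphisms, natural in $F$,
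\begin{equation}\label{eq:kunneth}
H^5_C(F)=H^1(F,\Z/n),\qquad H^6_C(F)=H^0(F,\Z/n)\oplus H^2(F,\Z/n).
\end{equation}
The following proposition is the basis of Edmonds' description of fixed sets in terms of $H^2$ \cite{Ed}. We need to keep track of the action of the normalizer.

\begin{proposition}\label{prop:borel}
Let $M$ be a closed connected oriented four-manifold with $H_1(M,\Z)=0$. Let a finite cyclic group $C$ act on $M$ by orientation preserving homeomorphisms. Assume that $C$ has a fixed point, and acts freely outside an invariant finite disjoint union $F$ of points and closed surfaces. Then $H^m_C(M)\simeq H^m_C(F)$ for $m\geq5$, and the spectral sequence $H^a(C,H^b(M))\Rightarrow H^{a+b}_C(M)$ degenerates. In particular $H^5_C(F)\simeq H^3(C,H^2(M))$, and $H^6_C(F)$ has a filtration with successive quotients
\begin{equation}\label{eq:filtration}
H^6(C,\Z),\qquad H^4(C,H^2(M)),\qquad H^2(C,H^4(M)).
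\end{equation}
These identifications are compatible with homeomorphisms normalizing $C$ and preserving $F$.
\end{proposition}
\begin{proof}
The group $H^m_C(M,F)$ is the compactly supported cohomology of the four-manifold $(M\setminus F)/C$ (cf.\ \cite[Chapter VII, \S1]{Br2}), so it vanishes for $m>4$. The spectral sequence has only the rows $b=0,2,4$. A fixed point $x$ gives a section of $M_{hC}\to BC$, so no differential enters the row $b=0$. The generator of $H^4_C(M,M\setminus x)\simeq\Z$ restricts to a generator of $H^4(M)$, so no differential leaves the row $b=4$.
\end{proof}

\begin{proposition}\label{prop:module}
The $G$-module $\Lambda$ has the following properties.
\begin{enumerate}
\item[(a)] $H^3(\gen\tau,\Lambda)\simeq\F_2^2$, and $\kappa$ acts nontrivially on it.
\item[(b)] $H^4(\gen\tau,\Lambda)\simeq\F_2^4$, and $\kappa-1$ has rank $2$ on it.
\item[(c)] $H^3(\gen g,\Lambda)$ contains $(\Z/4)^2$.
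\item[(d)] $\Lambda\otimes\Z_{(3)}$ is the orthogonal sum of a $G$-invariant summand which is free over $\Z_{(3)}[\gen t]$ and a summand $\Z_{(3)}\lambda_0$, where $\lambda_0$ is fixed by $G$ and $\lambda_0^2$ is a unit.
\item[(e)] The traces of $g$ and $t$ on $\Lambda$ are $2$ and $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We apply Proposition \ref{prop:borel} to the smooth action of $D$ on $X$, with $F=X^\tau$. For $C=\gen\tau$ we get $H^3(C,\Lambda)=H^1(\Sigma,\F_2)$, and (a) follows from Proposition \ref{prop:model} and \eqref{eq:torus}.

The space $H^6_{\gen\tau}(F)$ has dimension 6, and $\kappa-1$ has rank 2 on it, because $\kappa$ exchanges the two spheres. Choose a point $x\in\Sigma$ fixed by $\kappa$. Restriction to $x$ splits off the first term of \eqref{eq:filtration}, and the map $H^6_{\gen\tau}(X,X\setminus x)\to H^6_{\gen\tau}(X)$ splits off the last. Both splittings commute with $\kappa$, and both terms are $\F_2$. This proves (b).

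For $C=\gen g$, the group $H^5_C(F)$ has the summand $H^5_C(\Sigma)=H^1(\Sigma,\Z/4)$, since $g$ is the identity on $\Sigma$. This proves (c).

The discriminant of $E$ is a power of 2, so $\Lambda\otimes\Z_{(3)}$ is the orthogonal sum of $E\otimes\Z_{(3)}$ and $E^\perp\otimes\Z_{(3)}$. The element $t$ permutes freely the nine summands of $R'$. If $e_4$ is the symbol fixed by $t$, then $t$ also permutes freely the basis $e_k-e_4$, $k\leq3$, of $R$. So $E$ is free over $\Z[\gen t]$. By \eqref{eq:perp}, $E^\perp\otimes\Z_{(3)}$ is the orthogonal sum of four eigenspaces of $K$, each of rank one. The three with nontrivial character are permuted cyclically by $t$. The fourth is generated by a multiple $\lambda_0$ of $\lambda$, whose square is a unit because $\Lambda$ is unimodular. This proves (d), and shows that $t$ has trace 1.

The traces of $g$ on $V$, on $\R\lambda$ and on $R$ are $1$, $1$ and $-1$. The only summands of $R'$ preserved by $g$ are those at $p_1$, $q$ and $q'$, where its traces are $-1$, $1$ and $1$. This proves (e).
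\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Suppose that $G$ acts on $M$ and induces $\rho$. The action is faithful, and it preserves the orientation because it preserves the intersection form. By (e) the Lefschetz numbers of $g$ and $t$ are 4 and 3. So $g$, $\tau$ and $t$ have fixed points. Put $F=M^\tau$. Proposition \ref{prop:borel} applies to $\gen\tau$ and $\gen g$ with this $F$, and to $\gen t$ with $M^t$.

\smallskip
\emph{Step 1. The set $F$ has a torus component $T$, and $g$ acts trivially on $H^1(T,\Z)$.}
By (a), (b), \eqref{eq:kunneth} and \eqref{eq:filtration}, the mod 2 Betti numbers of $F$ satisfy
\begin{equation}\label{eq:betti}
b_1=2,\qquad b_0+b_2=6.
\end{equation}
So, apart from points and spheres, $F$ consists of a torus, a Klein bottle, or two projective planes.

The group $H^5_{\gen g}(F)$ is the direct sum of the groups $H^5_C(F_0)$, where $F_0$ runs through representatives of the $\gen g$-orbits of components and $C$ is the stabilizer of $F_0$ in $\gen g$. Since $H^5(C,\Z)=0$, only two terms of the spectral sequence of $F_0$ contribute to $H^5_C(F_0)$, namely
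$$H^4(C,H^1(F_0,\Z))\quad\text{and}\quad H^3(C,H^2(F_0,\Z)).$$
The second has order at most 2, because $H^2(F_0,\Z)$ is $0$, $\Z/2$ or $\Z$. The first vanishes for a point, a sphere or a projective plane, so these components contribute groups killed by 2.

By (c), the group $2H^5_{\gen g}(F)$ has order at least 4. Hence $F$ contains a torus or a Klein bottle $T$, necessarily invariant under $D$, and $A=H^5_{\gen g}(T)$ satisfies $|2A|\geq4$. The group $A$ is killed by 4, being a summand of $H^3(\gen g,\Lambda)$, so $|A|\geq16$. Thus $H^4(\gen g,H^1(T,\Z))$ has order at least 8. It is a quotient of $H^1(T,\Z)^g\otimes\Z/4$, so $H^1(T,\Z)^g$ has rank 2. This proves the claim.

\smallskip
\emph{Step 2. The set $M^K$ is a circle $\Gamma\subset T$, and its class in $H_1(T,\Z)$ is nonzero.}
By (b), $\kappa-1$ has rank 2 on a subquotient of $H^0(F,\F_2)\oplus H^2(F,\F_2)$, so it has rank at least 2 on this space. It vanishes on the summands belonging to $T$. By \eqref{eq:betti} the other components contribute a permutation module of dimension 4, so $\kappa$ permutes its basis freely. Hence $\kappa$ preserves no component of $F$ other than $T$, and $M^K=T^\kappa$. By (a), $\kappa$ acts nontrivially on $H^1(T,\F_2)$. So it is conjugate on $T$ to the last map in \eqref{eq:torus}, whose fixed set is the diagonal.

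\smallskip
\emph{Step 3. The element $t$ fixes $\Gamma$ pointwise.}
Since $K$ is normal, $G$ acts on $\Gamma$. By Steps 1 and 2, $g$ preserves the orientation of $\Gamma$. The conjugates of the 4-cycle $g$ generate $G$, so all of $G$ preserves this orientation. A finite group of orientation preserving homeomorphisms of a circle is cyclic. Therefore the commutator subgroup of $G$, which contains $t$, acts trivially on $\Gamma$.

\smallskip
\emph{Step 4. The set $M^t$ is finite.}
Put $C=\gen t$, and let $u$ generate $H^2(C,\Z)$. By (d) we have $H^3(C,\Lambda)=0$ and $H^4(C,\Lambda)=\F_3\,u^2\lambda_0$. So the mod 3 Betti numbers of $M^t$ satisfy $b_1=0$ and $b_0+b_2=3$. Thus $M^t$ consists either of three points, or of a point and a sphere. Suppose that the second case occurs.

The transposition $s$ inverts $t$, so it sends $u$ to $-u$, and it fixes $\lambda_0$. It therefore acts on the three quotients \eqref{eq:filtration} by $-1$, $+1$ and $-1$. Hence $H^6_C(M)\simeq\F_3^3$ contains a nonzero class $\beta$ fixed by $s$. This class vanishes in the last quotient, and it is represented by $\pm u^2\lambda_0$ in the middle one. The spectral sequence is multiplicative and degenerates, so $\beta^2$ is represented by $u^4\lambda_0^2\in H^8(C,H^4(M))$. Since $\lambda_0^2$ is a unit, $\beta^2\neq0$.

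On the other hand $s$ preserves each of the two components of $M^t$, because they are not homeomorphic. Restriction to a point of either component is then an $s$-equivariant map $H^6_C(M)\to H^6(C,\Z)$. As $s$ acts on the target by $-1$, both maps vanish on $\beta$. So the restriction of $\beta$ to $M^t$ lies in $u^2\otimes H^2(S^2,\Z)$, and its square is zero. Restriction to $M^t$ is injective in degree 12, hence $\beta^2=0$. This excludes the second case.

\smallskip
Steps 3 and 4 contradict each other, so the action does not exist.
\end{proof}

\end{document}
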